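\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\renewcommand{\AA}{\mathbb A}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sE}{\mathcal E}
\newcommand{\sL}{\mathcal L}
\newcommand{\sT}{\mathcal T}
\newcommand{\sU}{\mathcal U}
\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\be}{\mathbf e}
\newcommand{\bi}{\mathbf i}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
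\newcommand{\Nm}{\mathrm N}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Cores}{Cores}
\DeclareMathOperator{\Frob}{Frob}

\title[Asymptotics for integral Hasse failures]{Asymptotics for integral Hasse failures on diagonal cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give asymptotic formulae for the number of affine diagonal cubic surfaces with a Brauer--Manin obstruction to the integral Hasse principle when the cubic form is fixed, when the represented integer is fixed, and when the coefficients range over a box whose sides are arbitrary positive powers of $B$. We show that the transcendental Brauer group is never needed for such an obstruction. We also give a necessary condition for a form to miss some integer because of the obstruction, and prove that it is sufficient for almost all forms which satisfy it.
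\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A diagonal ternary cubic form may represent an integer over every $\ZZ_p$ and still miss it over $\ZZ$. Colliot-Th\'el\`ene and Wittenberg \cite{CTW12} proved that the Brauer--Manin obstruction never causes this for $x^3+y^3+z^3$ or $x^3+y^3+2z^3$. Lyczak, Mitankin and Uppal \cite{LMU26} showed that it does for other forms, even in the presence of rational solutions, and they bounded the frequency of the phenomenon in three counting problems. In this article we obtain an asymptotic formula in each of the three problems, and we determine almost all the forms that are affected.

Let $a=(a_0,a_1,a_2,a_3)$ be a tuple of non-zero integers with $\gcd(a_1,a_2,a_3)=1$. We write $\sU$ for the affine scheme over $\ZZ$ given by
\begin{equation}\label{eq:U}
a_1u_1^3+a_2u_2^3+a_3u_3^3=a_0,
\end{equation}
$U$ for its generic fibre and $X\subset\PP^3_\QQ$ for the surface $a_1x_1^3+a_2x_2^3+a_3x_3^3=a_0x_0^3$. As in \cite[Def.~2.2]{LMU26}, we call $\sU$ a \emph{Hasse failure} if $\sU(\AA_\ZZ)=U(\RR)\times\prod_p\sU(\ZZ_p)$ is non-empty and the Brauer--Manin set $\sU(\AA_\ZZ)^{\Br}$ is empty. We say that $\sU$ satisfies \emph{integral strong approximation (ISA) off $\infty$} if $\sU(\ZZ)$ is dense in $\prod_p\sU(\ZZ_p)$.

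Let $N(B)$ be the number of Hasse failures with all $|a_i|\le B$. Let $N_{a_0}(B)$ be the corresponding number when $a_0$ is fixed, and $N_{a_1,a_2,a_3}(B)$ the number when $a_1,a_2,a_3$ are fixed. A prime on any of these symbols means that we count instead the $\sU$ which have $\sU(\AA_\ZZ)\ne\emptyset$ and satisfy ISA off $\infty$. The bounds of \cite[Thms.~1.2--1.4]{LMU26} are
\begin{gather*}
N_{a_1,a_2,a_3}(B),\ N'_{a_1,a_2,a_3}(B)\ll B^{1/3}\quad\text{if }a_1a_2a_3\notin2\QQ^{*3},\\
N_{a_0}(B),\ N'_{a_0}(B)\ll B^{3/2},\\
B^2/\log B\ll N(B)\ll B^2(\log B)^6,\qquad N'(B)\ll B^2(\log B)^2.
\end{gather*}

\subsection*{Main results}
When $a_1a_2a_3\in2\QQ^{*3}$, the group $\Br U$ contains a transcendental class. This class is responsible for the hypothesis in the first bound above and for the exponent $6$. Our first result shows that it has no effect on the integral Hasse principle, alone or in combination with algebraic classes.

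\begin{theorem}\label{thm:trans}
If $\sU(\AA_\ZZ)^{\Br X}\ne\emptyset$, then $\sU(\AA_\ZZ)^{\Br}\ne\emptyset$.
\end{theorem}

We turn to the counting problems, starting with a fixed form.

\begin{theorem}\label{thm:form}
For every $(a_1,a_2,a_3)$ there is a constant $c\ge0$ such that
\[
N_{a_1,a_2,a_3}(B)=cB^{1/3}+O(1)\qquad\text{and}\qquad N'_{a_1,a_2,a_3}(B)\ll B^{1/3}.
\]
We have $c>0$ as soon as one value of $a_0$ gives a Hasse failure.
\end{theorem}

Call the form \emph{exceptional} if $c>0$. The discussion after \cite[Thm.~1.2]{LMU26} raises the problem of finding such forms. Let $\omega$ be a primitive cube root of unity, and call the form \emph{split} if the cyclic algebra $(a_2/a_1,a_3/a_1)_\omega$ is trivial in $\Br\QQ(\omega)$.

\begin{theorem}\label{thm:exceptional}
Every exceptional form is split, and $100\%$ of split forms are exceptional. More precisely, there is a constant $c>0$ such that the number of exceptional forms and the number of split forms with $|a_1|,|a_2|,|a_3|\le B$ are both asymptotic to $cB^3/\log B$.
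\end{theorem}

Next we fix the integer to be represented.

\begin{theorem}\label{thm:a0}
For every $a_0\ne0$ there is a constant $c_{a_0}>0$ such that
\[
N_{a_0}(B)\sim c_{a_0}\frac{B^{3/2}}{(\log B)^{4/3}}\qquad\text{and}\qquad N'_{a_0}(B)\ll_{a_0}\frac{B^{3/2}}{(\log B)^{4/3}}.
\]
\end{theorem}

Finally, we let the four coefficients grow at independent rates. For $\theta\in\RR_{>0}^4$ let $N_\theta(B)$ be the number of Hasse failures with $|a_i|\le B^{\theta_i}$ for all $i$. Put $|\theta|=\sum\theta_i$ and $\theta_{\max}=\max\theta_i$.

\begin{theorem}\label{thm:box}
For every $\theta\in\RR_{>0}^4$ there is a constant $c_\theta>0$ such that
\[
N_\theta(B)\sim
\begin{cases}
c_\theta B^{|\theta|/2}(\log B)^{-2/3}&\text{if }2\theta_{\max}<|\theta|,\\
c_\theta B^{(2|\theta|-\theta_{\max})/3}(\log B)^{-4/3}&\text{if }2\theta_{\max}\ge|\theta|.
\end{cases}
\]
In particular $N(B)\sim cB^2/(\log B)^{2/3}$ with $c>0$. Moreover $N'(B)\ll B^2$.
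\end{theorem}

We shall see that a positive proportion of the failures in Theorems~\ref{thm:a0} and \ref{thm:box} have $X(\AA_\QQ)^{\Br}\ne\emptyset$, so they are not inherited from an obstruction to rational points. The failures constructed for Theorem~\ref{thm:exceptional} are inherited in this way.

For strong approximation we prove upper bounds only. The Brauer--Manin obstruction cannot improve the bound $N'(B)\ll B^2$, because the $\gg B^2$ surfaces with $a_0=a_1$, $a_2=a_3$ and $a_1a_2^2\notin2\QQ^{*3}$ have an integral point and only constant Brauer classes.

\subsection*{Obstructions in families}
The main difficulty is that the generator of $\Br X$ found by Colliot-Th\'el\`ene, Kanevsky and Sansuc \cite{CTKS87} has no formula valid across the family, as Uematsu \cite{Uem14} proved. Santens \cite{San23} overcame a difficulty of the same kind when counting diagonal quartic surfaces with an obstruction to rational points. Here we use Uematsu's theorem to show that a third difference of the sum of local invariants is a cubic R\'edei symbol.

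The use of trilinear cancellation in R\'edei symbols is due to Koymans and Smith \cite{KS24}, who applied it to Cassels--Tate pairings; see \cite{CKR25} for another application. We prove the variant of their sieve that we need. A triple variation of a Brauer--Manin pairing is also expressed through R\'edei symbols in Demeio's work on the Grunwald problem \cite{Dem26}. Our treatment of the local conditions follows Heath-Brown's method of linked variables \cite{HB93}. The count of split forms in Theorem~\ref{thm:exceptional} is of a type studied in \cite{KPSS25} and \cite{Sof26}; the new part of that theorem is the comparison with exceptional forms.

\subsection*{Outline of the paper}
Section~\ref{sec:BM} states the known results that we use. In section~\ref{sec:Br} we describe the algebraic Brauer class by cochains and prove Theorem~\ref{thm:trans}. Section~\ref{sec:Redei} relates the obstruction to R\'edei symbols, and section~\ref{sec:sums} contains the analytic estimates. Theorems~\ref{thm:a0} and \ref{thm:box} are proved in section~\ref{sec:count}, and Theorems~\ref{thm:form} and \ref{thm:exceptional} in section~\ref{sec:forms}.

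\subsection*{Notation}
Put $k=\QQ(\omega)$, $\sL=\log B$ and $e(x)=\exp(2\pi ix)$. We identify $\FF_3$ with $\frac13\ZZ/\ZZ$. A prime is \emph{split} or \emph{inert} if it is $1$ or $2$ modulo $3$, respectively, and $\nu(n)$ is the number of split primes dividing $n$. The \emph{support} of $r\in\QQ^*$ is the set of primes with $3\nmid v_p(r)$, and that of a tuple is the union of the supports of its entries. We say that $r$ is a \emph{cube at $n$} if $r\in\QQ_p^{*3}$ for all $p\mid n$, and similarly for a set of primes. The absolute Galois groups of $F$ and $\QQ_v$ are $\Gamma_F$ and $\Gamma_v$. The \emph{cross ratios} of $a$ are
\[
r_i=\frac{a_0a_i}{a_ja_l},\qquad\{i,j,l\}=\{1,2,3\}.
\]

\section{Integral Brauer--Manin obstruction}\label{sec:BM}

For $H\subset\Br U$, the set $\sU(\AA_\ZZ)^H$ of Colliot-Th\'el\`ene and Xu \cite{CTX09} consists of the $(P_v)\in\sU(\AA_\ZZ)$ with $\sum_v\inv_v\alpha(P_v)=0$ for all $\alpha\in H$. It is closed and contains $\sU(\ZZ)$. Since $U(\RR)$ and $X(\RR)$ are connected, all invariants at $\infty$ are constant.

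\begin{proposition}[{\cite[Thm.~1.1, Prop.~3.1]{LMU26}}]\label{prop:LMU}
Over a number field not containing $\omega$ we have $\Br_1U=\Br X$. Modulo constants this group is trivial if some $r_i$ is a cube, and has order $3$ otherwise. Over $\QQ$ we have $\Br U=\Br X\oplus\ZZ/2\ZZ$ if $a_1a_2a_3\in2\QQ^{*3}$, and $\Br U=\Br X$ otherwise.
\end{proposition}

Let $\sA$ generate $\Br X$ modulo constants. The following facts depend only on $X$, so they may be applied after rescaling the coordinates and the equation. For (1) see \cite[Lems.~5, 8]{CTKS87}. For (2) see \cite[Ch.~IV, Thm.~6.4]{Jah14} and \cite[Prop.~4.2]{LMU26}. For (3) see \cite[Lems.~3.12, 5.2--5.4]{LMU26}.

\begin{proposition}\label{prop:local}\leavevmode
\begin{enumerate}
\item If some $r_i$ is a cube at $p$, or if $p\nmid3a_0a_1a_2a_3$, then $\inv_p\sA$ is constant on $X(\QQ_p)$.
\item Suppose that $p\ne3$, that $v_p(a_h)\in\{1,2\}$ and that the other coefficients are units at $p$. Let $E/\FF_p$ be the reduction of the plane section $x_h=0$. Then $\inv_p\sA$ factors through the projection $X(\QQ_p)\to E(\FF_p)$. Up to adding a constant, the induced map is a surjective homomorphism $E(\FF_p)\to\FF_3$, for any choice of origin.
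\item Change the sign of $x_0$, so that $X$ is $\sum a_ix_i^3=0$. Let $\{h,i,j,l\}=\{0,1,2,3\}$ and suppose that $a_j/a_l=\gamma^3$ with $\gamma\in\QQ^*$. Then $\Br X$ is generated modulo constants by
\[
\sB=\Cores_{k/\QQ}\left(\frac{a_h}{a_i},\frac{\gamma x_j+\omega x_l}{\gamma x_j+x_l}\right)_\omega.
\]
Its invariant vanishes on $X(\QQ_v)$ if $a_h/a_i\in\QQ_v^{*3}$, or if $v\ge17$ is a prime not dividing $a_0a_1a_2a_3$.
\end{enumerate}
\end{proposition}

For $p\ge17$, a smooth plane cubic over $\FF_p$ has more than nine points, of which at most three lie on a given line. Hensel's lemma and part (2) therefore give the following, as in \cite[Props.~4.2, 4.3]{LMU26}.

\begin{lemma}\label{lem:one}
If $p\ge17$ divides at most one $a_i$, then $\sU(\ZZ_p)\ne\emptyset$. If in addition $p$ is in the support of $a$, then $\inv_p\sA$ takes three values on $\sU(\ZZ_p)$.
\end{lemma}

\section{Brauer classes on diagonal cubic surfaces}\label{sec:Br}

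\subsection{Algebraic Brauer group}
Cochains are written additively. For $r\in\QQ^*$ let $\chi_r\colon\Gamma_\QQ\to\mu_3$ be the Kummer cocycle of the real cube root of $r$, so that $\chi_{rr'}=\chi_r+\chi_{r'}$. We choose the embeddings $\bar\QQ\to\bar\QQ_v$ so that
\begin{equation}\label{eq:embed}
\chi_r|_{\Gamma_v}=0\quad\text{whenever }r\in\QQ_v^{*3}.
\end{equation}
This is automatic at split primes. At the other places cube roots in $\QQ_v$ are unique. By Kummer theory, sending real cube roots to $v$-adic ones embeds the field they generate in $\QQ_v$, and we extend this embedding. Cup products are formed with the equivariant pairings $\mu_3\times\mu_3\to\FF_3$, $(\omega^i,\omega^j)\mapsto ij$, and $\mu_3\times\FF_3\to\mu_3$.

Let $Y/k$ be the surface $y_1^3+y_2^3+y_3^3=y_0^3$. The groups $G=\mu_3^4/\mu_3$ and $\Gamma=G\rtimes\Gal(k/\QQ)$ act on $k(Y)$. Let $\Lambda\cong\FF_3^3$ be the group of Laurent monomials of degree $0$ in four variables, modulo cubes. The cross ratios form a basis of $\Lambda$. Each $s\in\Lambda$ gives a cocycle $\eta_s\colon\Gamma\to\mu_3$, namely $\eta_s(\gamma)=\gamma(s(y))/s(y)$.

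For $a\in(\QQ^*)^4$ the substitution $y_i=\sqrt[3]{a_i}\,x_i$ identifies $X=X_a$ with $Y$ over $\bar\QQ$. The Galois action on $\bar\QQ(X_a)$ preserves the subfield $k(Y)$. This defines a homomorphism $\rho_a\colon\Gamma_\QQ\to\Gamma$ with $\rho_a^*\eta_s=\chi_{s(a)}$. All lines on $Y$ are defined over $k$. Applying Proposition~\ref{prop:LMU} to an $a$ for which $\rho_a$ is surjective, we get $\HH^1(\Gamma,\Pic Y)\cong\ZZ/3\ZZ$. Fix a generator $c$ of this group.

\begin{proposition}\label{prop:cochain}
For each basis $s_1,s_2,s_3$ of $\Lambda$ there is a cochain $f\colon\Gamma^2\to k(Y)^*$ with
\[
df=\pm\,\eta_{s_1}\cup(\eta_{s_2}\cup\eta_{s_3})
\]
which has the following property. For every $a$ there is a cochain $t_a\colon\Gamma_\QQ^2\to\bar\QQ^*$ with $dt_a=\rho_a^*df$. The cocycle $\rho_a^*f-t_a$ represents a class $\sA_a\in\Br X_a$ with image $\rho_a^*c$ in $\HH^1(\QQ,\Pic\bar X_a)$, and $\sA_a$ generates $\Br X_a$ modulo constants.
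\end{proposition}

\begin{proof}
We first show that $c$ is non-zero on every subgroup $H\subset G$ on which no $\eta_{r_i}$ vanishes. An $\FF_3$-vector space is not a union of three proper subspaces, so $H$ contains a $g$ with all $\eta_{r_i}(g)$ non-trivial. There are eight such elements in $G$, namely those which multiply a single coordinate by $\omega^{\pm1}$. Hence $Y/\langle g\rangle=\PP^2$ and $(\Pic Y)^g=\ZZ K_Y$. By inflation--restriction, $\HH^1(G,\Pic Y)$ injects into $\HH^1(\langle g\rangle,\Pic Y)$. Since $G$ has index $2$ in $\Gamma$, the claim follows. With Proposition~\ref{prop:LMU} it shows that $\rho_a^*c$ always generates $\HH^1(\QQ,\Pic\bar X_a)$.

Now consider the exact sequence
\[
0\to k^*\to k(Y)^*\to\Div Y\to\Pic Y\to0.
\]
Lift $c$ to a cochain $\tilde c$ with values in $\Div Y$, and write $d\tilde c=\operatorname{div}f$. Then $df$ represents a $3$-torsion class $\partial c\in\HH^3(\Gamma,k^*)$, which is determined by its restriction to $G$.

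The group $A_4$ permutes $(-y_0,y_1,y_2,y_3)$ and normalises $\Gamma$. It fixes $c$, because it has no subgroup of index $2$. Thus $\partial c|_G$ is fixed by the Klein group $V\subset A_4$ and by $\Gal(k/\QQ)$. The group $k^*/\mu_3$ is the sum of $\ZZ/2\ZZ$ and a free group. So $\HH^3(G,k^*/\mu_3)$ is, as a $V$-module, a sum of copies of $\HH^3(G,\ZZ)\cong\bigwedge^2\Lambda$. Since $V$ acts on $r_1,r_2,r_3$ through its three non-trivial characters, this module has no invariants. Taking invariants under a $2$-group is exact on $3$-primary groups, so $\partial c|_G$ comes from an element of $\HH^3(G,\mu_3)$ fixed by $\Gal(k/\QQ)$.

A basis of $\HH^3(G,\mu_3)$ consists of $\eta_{s_1}\cup\eta_{s_2}\cup\eta_{s_3}$ and the nine classes $\eta_{s_i}\cup\beta\eta_{s_j}$, where $\beta$ is the Bockstein map. Conjugation inverts both $G$ and $\mu_3$, so it fixes the first class and negates the others. Therefore $\partial c$ is a multiple of $\eta_{s_1}\cup\eta_{s_2}\cup\eta_{s_3}$.

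Suppose that $\partial c=0$. Then we could take $df=0$, and the pull-back of $f$ would be a non-constant Brauer class on the generic diagonal cubic surface over $k(a_1/a_0,a_2/a_0,a_3/a_0)$. But that surface has only constant Brauer classes \cite[Thm.~1.2]{Uem14}. So the multiple is $\pm1$, and changing $f$ by a constant cochain gives the formula for $df$.

Finally, $t_a$ exists because $\HH^3(\QQ,\bar\QQ^*)=0$. The divisor of $\rho_a^*f-t_a$ is the coboundary $d\rho_a^*\tilde c$. Hence this cocycle gives an element of $\Br X_a$ with image $\rho_a^*c$.
\end{proof}

From now on $\sA=\sA_a$. Modulo constants it does not depend on the basis.

\begin{lemma}\label{lem:orbit}
Let $p$ be split and suppose that the ratios $a_i/a_j$ generate $\QQ_p^*/\QQ_p^{*3}$. Then either $\sU(\ZZ_p)$ is empty or $\inv_p\sA$ takes three values on it.
\end{lemma}

\begin{proof}
Choose the basis so that $s_2(a)$ and $s_3(a)$ generate $\QQ_p^*/\QQ_p^{*3}$. Their cubic Hilbert symbol at $p$ is then non-zero. Take $g\in G$ with $\eta_{s_1}(g)=\omega$ and $\eta_{s_2}(g)=\eta_{s_3}(g)=1$. It acts on $\sU(\ZZ_p)$, and $\rho_a(\Gamma_p)\subset G$. Put $h(\sigma)=f(g,\sigma)-f(\sigma,g)$. As $G$ is abelian, for $\sigma,\tau\in G$ we have
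\[
(gf-f-dh)(\sigma,\tau)=df(g,\sigma,\tau)-df(\sigma,g,\tau)+df(\sigma,\tau,g).
\]
The right-hand side is $\pm\eta_{s_2}\cup\eta_{s_3}$, viewed in $\mu_3$ by means of $\omega$. So the action of $g$ shifts $\inv_p\sA$ by this Hilbert symbol, up to sign.
\end{proof}

\subsection{Transcendental Brauer group}
Let $W$ be the surface $x^3+y^3+2z^3=n$ over a field of characteristic $0$, with $n\ne0$. Let $C$ be the curve $x^3+y^3+2z^3=0$ with origin $(1:-1:0)$. Put
\[
\alpha=x+y,\quad\beta=x+y+2z,\quad q=\beta^2-3\alpha\beta+3\alpha^2,\quad q'=(x-y)^2+\alpha\beta-\beta^2.
\]
The quaternion algebra $\sT=(n\beta,-3\alpha\beta)$ is a transcendental element of $\Br W$, by \cite[Prop.~3.4]{CTW12}, its proof and the remark following it. It is unchanged under $(x,y,z,n)\mapsto(\lambda x,\lambda y,\lambda z,\lambda^3n)$. The identities
\begin{equation}\label{eq:4n}
4n=3\alpha(x-y)^2+\beta q=\beta^3+3\alpha q'
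\end{equation}
give $(3n\alpha,n\beta q)=(n\beta,3n\alpha q')=0$, and hence
\begin{equation}\label{eq:T}
\sT=(n\beta,3n\alpha)=(q,3n\alpha)=(n\beta,q').
\end{equation}

\begin{lemma}\label{lem:T}
The class $\sT$ vanishes at all points with $xyz=0$. Let $F/\QQ_p$ be finite, with $p$ odd, valuation $v$ and residue field $\FF$. Let $P=(x,y,z)\in W(F)$ be a primitive integral triple with reduction $\bar P$.
\begin{enumerate}
\item If $p\ge5$ and $v(n)>0$, then $\inv\sT(P)=v(n)\xi(\bar P)$, where $\xi\colon C(\FF)\to\frac12\ZZ/\ZZ$ is a homomorphism independent of $P$.
\item If $\sT(P)\ne0$, then $v(n)>0$ and $x,y,z$ are units. If moreover $p=3$, then $\bar P=(1:1:-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On the smooth curve $z=0$ we have $\sT=(x^2-xy+y^2,-3)=0$. On $x=0$, with $t=z/y$, we have $\sT=((1+2t^3)(1+2t),3(1+2t^3))$. The residues of this symbol on the affine $t$-line are $9/4$ at $t=-1/2$, and $-3(1+2t)=(1-2t-2t^2)^2$ at $2t^3=-1$. Both are squares, so the symbol is constant, and it vanishes at $t=0$. The curve $y=0$ is symmetric to $x=0$.

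By continuity we may now assume that all entries in \eqref{eq:T} are non-zero at $P$. Suppose that $n$ is a unit. By \eqref{eq:4n}, either $n\beta$ and $3n\alpha$ are both units or one of them is a square. Thus $\sT(P)=0$.

Suppose that $v(n)>0$ and $p\ge5$. On $C$ the function $-3\beta/\alpha$ has divisor $2(1:1:-1)-2(1:-1:0)$, so its square root defines a geometrically connected \'etale double cover. By \eqref{eq:4n} the same cover is defined by $q$ and by $q'$. It splits above the origin, where $q'=(x-y)^2$. It is therefore a $2$-isogeny, and we let $\xi$ be its connecting homomorphism. To obtain (1), use $(n\beta,-3\alpha\beta)$ if $\alpha$ and $\beta$ are units, and $(q,3n\alpha)$ if only $\alpha$ is a unit. If $\alpha$ is not a unit, then $\bar P$ is the origin and $(n\beta,q')=0$. The points of $C$ with $xyz=0$ are flexes and are killed by $3$, so (2) follows for $p\ge5$.

If $v(n)>0$ and $p=3$, then $v(\beta)>0$ by \eqref{eq:4n}. Hence $q'$ is a square unless $v(x-y)>0$, and in that case $\bar P=(1:1:-1)$.
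\end{proof}

\subsection{Proof of Theorem~\ref{thm:trans}}
We may assume that $a_1a_2a_3\in2\QQ^{*3}$. Let $\sT_0\in\Br U\setminus\Br X$ have order $2$. After subtracting a constant we may assume that it vanishes on the zero-cycle $u_1=u_2=0$, which has degree $3$. Over the real field $L=\QQ(\sqrt[3]{a_2/a_1})$ the substitution
\[
(x,y,z)=\bigl(u_1,\sqrt[3]{a_2/a_1}\,u_2,\sqrt[3]{a_3/2a_1}\,u_3\bigr),\qquad n=a_0/a_1,
\]
identifies $U$ with $W$. By purity $(\Br\bar U)[2]\cong C[2]$, which has only one non-zero element defined over $L$. So $\sT_0-\sT$ is algebraic, and it is constant by Proposition~\ref{prop:LMU}. Evaluating on the zero-cycle shows that it is killed by $3$, whence $\sT_0=\sT$ over $L$. By Lemma~\ref{lem:T}, $\sT_0$ vanishes on all three cycles $u_i=u_j=0$. The same identity therefore holds for any ordering of $a_1,a_2,a_3$.

It is enough to prove the following: for each place $v$ and each $P\in\sU(\ZZ_v)$ there is a $P'\in\sU(\ZZ_v)$ with $\sA(P')=\sA(P)$ and $\sT_0(P')=0$. We may assume that $\sT_0(P)\ne0$. We compute $\sT_0$ in a completion $F$ of $L$ of odd degree over $\QQ_v$. The case $v=\infty$ does not arise, since $U(\RR)$ is connected and has a point with $u_3=0$. Write $P=(u_1,u_2,u_3)$, $Y_i=a_iu_i^3$ and $Y_0=-a_0$. All $Y_i$ are non-zero.

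\smallskip\noindent\emph{The prime $2$.}
We have $\sum Y_i=0$ and $v_2(Y_1Y_2Y_3)\equiv1\bmod3$. So exactly two of the four $Y_i$ have minimal valuation. Choose $i,j\in\{1,2,3\}$ such that $Y_i$ has minimal valuation and $Y_j$ does not. Define $P'$ by replacing $u_j$ by $0$ and $u_i$ by $u_i(1+Y_j/Y_i)^{1/3}$. Then $P'$ is integral and $\sT_0(P')=0$.

If some $r_i$ is a cube at $2$, then $\sA$ is constant. Otherwise no $v_2(r_i)$ is divisible by $3$, so Proposition~\ref{prop:local}(2) applies after rescaling. The image of a point in $E(\FF_2)$ records only which two $Y_i$ have minimal valuation. This is the same for $P$ and $P'$.

\smallskip\noindent\emph{The primes $p\ge5$.}
By Lemma~\ref{lem:T}(2), $Y_1,Y_2,Y_3$ have a common valuation $m<v_p(a_0)$. Put $b_i=p^{3v_p(u_i)-m}a_i$ and let $E/\FF_p$ be the smooth curve $\sum b_iw_i^3=0$. Every point of $E(\FF_p)$ lifts to a solution in $\ZZ_p$ of $\sum b_iw_i^3=p^{-m}a_0$. This gives a point $(p^{v_p(u_i)}w_i)_i$ of $\sU(\ZZ_p)$, and $P$ arises in this way from some $\bar P$.

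Over the residue field of $F$ the curve $E$ is linearly isomorphic to $C$, and we use the group law of $C$. The points $-2\bar P$ and $-8\bar P$ are obtained from $\bar P$ by drawing tangents, so they lie in $E(\FF_p)$. Let $P'$ arise from $-8\bar P$. Then $\sT_0(P')=0$ by Lemma~\ref{lem:T}(1). Since $(-8\bar P)-\bar P=3((-2\bar P)-\bar P)$, Proposition~\ref{prop:local}(1) or (2) gives $\sA(P')=\sA(P)$.

\smallskip\noindent\emph{The prime $3$.}
Again $Y_1,Y_2,Y_3$ have a common valuation. The product of their unit parts is non-trivial in $\ZZ_3^*/\ZZ_3^{*3}\cong\ZZ/3\ZZ$, so two of the unit parts have the same class. After reordering we may therefore take $F=\QQ_3$. Scale $P=(x,y,z)$ to be primitive. Lemma~\ref{lem:T}(2) gives $x\equiv y\equiv-z\bmod3$, and so $9\mid n$. Put
\[
P'=\bigl(-x,-y,(n-z^3)^{1/3}\bigr)\in W(\QQ_3).
\]
Its coordinates are units, so it also comes from $\sU(\ZZ_3)$. At both points $q\in3\QQ_3^{*2}$, and $\alpha$ changes sign. By \eqref{eq:T} we get $\sT(P')-\sT(P)=(3,-1)\ne0$, so $\sT(P')=0$.

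If $2n$ or $4n$ is a cube in $\QQ_3$, then so is a cross ratio, and $\sA$ is constant. Otherwise \cite[Prop.~2.1]{CTW12} shows that $\Br X_{\QQ_3}/\Br\QQ_3$ is generated by the corestriction of $(4n,(x+\omega y)/(x+y))_\omega$. (When $n$ is a cube, apply the part of that result on sums of three cubes.) This class depends only on $x/y$, so $\sA(P')=\sA(P)$. \qed

\section{R\'edei symbols}\label{sec:Redei}

\subsection{The total invariant}
Fix $p_0\ge17$ with the following property. If $p\ge p_0$ is outside the support of $a$, then $X_a(\QQ_p)$ has a point at which all the functions $f(\gamma,\gamma')$, for all bases of $\Lambda$, take unit values. Such a $p_0$ exists because the reduction of $X_a$ has $p^2+O(p)$ points, while these finitely many functions exclude only $O(p)$ of them.

Let $S$ be a finite set of primes containing all $p<p_0$. Two tuples $a,a'$ are \emph{$S$-equivalent} if $a_i/a_i'\in\ZZ_p^{*3}$ for all $i$ and all $p\in S$. A tuple is \emph{$S$-constant} if $\inv_p\sA_a$ takes exactly one value on $X_a(\QQ_p)$ for each $p\notin S$.

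We view $X_a(\QQ_v)$ as a subset of $Y(\bar\QQ_v)$. It depends only on $\rho_a|_{\Gamma_v}$, and so by \eqref{eq:embed} only on the classes of the ratios $a_i/a_j$ in $\QQ_v^*/\QQ_v^{*3}$. For $v\in S\cup\{\infty\}$, both this set and its subset $\sU(\ZZ_v)$ depend only on the $S$-equivalence class. For each class in which these sets $X_a(\QQ_v)$ are non-empty, fix points $Q_v$ in them outside the zeros and poles of all $f(\gamma,\gamma')$. For an $S$-constant tuple in the class, put
\[
I(a)=\sum_v\inv_v\sA_a(Q_v)\in\FF_3,
\]
with arbitrary points $Q_v$ at the remaining places. The sumset
\[
\Sigma=\sum_{p\in S}\{\inv_p\sA_a(P)-\inv_p\sA_a(Q_p):P\in\sU(\ZZ_p)\}\subset\FF_3
\]
depends only on the class, because $t_a$ cancels in each difference. Suppose that $a$ is $S$-constant and that $\sU(\ZZ_p)\ne\emptyset$ for $p\notin S$. Then Theorem~\ref{thm:trans} gives
\begin{equation}\label{eq:criterion}
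\sU\text{ is a Hasse failure}\iff\Sigma\ne\emptyset\ \text{ and }\ -I(a)\notin\Sigma.
\end{equation}

\subsection{Construction of the symbol}
The following is a case of the generalised R\'edei symbol of \cite[\S2]{KS24}. Let $b,c\in\QQ^*$. Suppose that at $3$, and at each prime in the support of $b$ or $c$, one of the two is a cube. Then $\chi_b\cup\chi_c$ is everywhere locally trivial. Since $\HH^2(\QQ,\FF_3)$ injects into $\Br k$, there is a cochain $\phi=\phi_{b,c}\colon\Gamma_\QQ\to\FF_3$ with $d\phi=\chi_b\cup\chi_c$.

We choose $\phi$ to be unramified at every $p\ne3$ outside the supports of $b$ and $c$. This is possible because the equation has an unramified solution on $\Gamma_p$, which differs from $\phi$ by a character. The ramification of $\phi$ at $p$ can then be removed by a cubic Dirichlet character of conductor $p$. If $r\in\QQ^*$ is a cube at $3$, and $b,c$ are cubes on the support of $r$, we put
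\[
[r,b,c]=\sum_pv_p(r)\phi_{b,c}(\Frob_p)\in\FF_3,
\]
the sum being over that support.

\begin{lemma}\label{lem:Hecke}
Suppose that $b$ is not a cube, and let $L=\QQ(\sqrt[3]b)$. Then $\psi_{b,c}=e(\phi_{b,c})|_{\Gamma_L}$ is a character of order dividing $3$, unramified outside $3$ and the supports of $b$ and $c$. Let $x$ be a squarefree integer not divisible by these primes, and suppose that $b$ is a cube at $x$. Then, summing over ideals of $L$,
\[
\sum_{\Nm\fa=x}\psi_{b,c}(\fa)=
\begin{cases}
3^{\nu(x)}e\bigl(\sum_{p\mid x}\phi_{b,c}(\Frob_p)\bigr)&\text{if $c$ is a cube at $x$},\\
0&\text{otherwise}.
\end{cases}
\]
\end{lemma}

\begin{proof}
Write $\chi_b,\chi_c$ with values in $\FF_3$, and let $\chi_{-3}$ be the quadratic character of $k$. The equation for $\phi$ says that
\[
\begin{pmatrix}1&\chi_{-3}\chi_b&-\phi\\0&\chi_{-3}&\chi_c\\0&0&1\end{pmatrix}
\]
is a representation of $\Gamma_\QQ$. It is unramified at the stated primes, and $\chi_b$ vanishes on $\Gamma_L$. This proves the first claim.

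For the second claim we may take $x=p$. By \eqref{eq:embed}, $\sigma=\Frob_p$ lies in $\Gamma_L$. If $p$ is inert, then $c$ is a cube at $p$, and $\sigma$ is the Frobenius of the only prime of $L$ of norm $p$. If $p$ is split, there are three such primes. Their Frobenius elements are $\gamma\sigma\gamma^{-1}$, with $\gamma\in\Gamma_k$ and $\chi_b(\gamma)=0,1,2$. The claim follows from $\phi(\gamma\sigma\gamma^{-1})=\phi(\sigma)-\chi_b(\gamma)\chi_c(\sigma)$.
\end{proof}

\subsection{Variation of the total invariant}

\begin{proposition}\label{prop:third}
Let $s_1,s_2,s_3$ be a basis of $\Lambda$ and let $b_1,b_2,b_3\in\QQ^*$. For $\bi\in\{0,1\}^3$ let $a^\bi$ be $S$-constant tuples in one $S$-equivalence class, with
\[
s_j(a^\bi)\equiv s_j(a^{\mathbf0})\,b_j^{i_j}\bmod\QQ^{*3}\qquad(j=1,2,3).
\]
Suppose that at each prime in the support of some $a^\bi$ at least two of the $b_j$ are cubes. Then
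\[
\sum_\bi(-1)^{i_1+i_2+i_3+1}I(a^\bi)=\pm[b_1,b_2,b_3],
\]
where the sign depends only on the basis.
\end{proposition}

\begin{proof}
Write $\Delta$ for the alternating sum over $\bi$. Changing the sign of $f$ changes that of $I$, so we may assume that the sign in Proposition~\ref{prop:cochain} is $+$. With $\phi=\phi_{b_2,b_3}$, trilinearity gives
\[
d(\Delta t_a)=\chi_{b_1}\cup(\chi_{b_2}\cup\chi_{b_3})=-d(\chi_{b_1}\cup\phi).
\]
Thus $\Delta t_a+\chi_{b_1}\cup\phi$ is a global cocycle, and its invariants sum to zero. Let $F_v^\bi$ be the cochain on $\Gamma_v$ obtained by evaluating $\rho_{a^\bi}^*f$ at the chosen point of $X_{a^\bi}(\QQ_v)$. Then
\[
\Delta I=\sum_v\inv_v(\Delta F_v+\chi_{b_1}\cup\phi).
\]

Let $T$ be the union of $S$, $\{\infty\}$ and the supports of the $a^\bi$. For $p\notin T$ choose the points as in the definition of $p_0$. The cocycle at $p$ is then unramified with unit values, so its invariant is $0$.

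For $v\in T$ some $b_j$ is a cube in $\QQ_v$. Hence $\rho_{a^\bi}|_{\Gamma_v}$ is independent of $i_j$, and we may choose the points independently of $i_j$. For $v\in S\cup\{\infty\}$ this is already the case. It follows that $\Delta F_v=0$. If $b_1$ is a cube in $\QQ_v$, then $\chi_{b_1}\cup\phi$ also vanishes on $\Gamma_v$. Otherwise $v=p\notin S$ and $b_2,b_3$ are cubes at $p$. Then $\phi|_{\Gamma_p}$ is an unramified character, and the invariant is $\pm v_p(b_1)\phi(\Frob_p)$ with a universal sign.
\end{proof}

\section{Character sums}\label{sec:sums}

We begin with a standard form of the large sieve. It is proved by taking a high moment, so that the sum becomes long compared with the conductors.

\begin{lemma}\label{lem:sieve}
For each $A\ge1$ there is a $\delta>0$ with the following property. Let $M\ge2$, let $L$ be a number field of degree at most $3$, and let $(\psi_y)$ be a family of at most $Q$ ray class characters of $L$. Suppose that $Q$, the absolute discriminant of $L$ and the norms of the moduli are at most $M^A$. Suppose also that each primitive character induces at most $m$ members of the family. Then for $|c_\fa|\le1$,
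\[
\sum_y\Bigl|\sum_{\Nm\fa\le M}c_\fa\psi_y(\fa)\Bigr|\ll_AMQ(m/Q)^\delta(\log2M)^{O_A(1)}.
\]
\end{lemma}

\begin{proof}
Let $Z_y$ be the inner sum and let $j$ be a positive integer. Then $Z_y^j=\sum_{\Nm\fn\le M^j}c'_\fn\psi_y(\fn)$, where $\sum|c'_\fn|^2\ll M^j(\log2M)^{O_j(1)}$. Bombieri's inequality gives
\[
\sum_y|Z_y|^{2j}\ll M^j(\log2M)^{O_j(1)}\max_y\sum_{y'}\Bigl|\sum_\fn\psi_y(\fn)\overline{\psi_{y'}(\fn)}\exp(-\Nm\fn/M^j)\Bigr|.
\]
For at most $m$ values of $y'$ the character $\psi_y\bar\psi_{y'}$ is principal, and then the last sum is $\ll M^j(\log2M)^2$. For the other values, Mellin inversion and the convexity bound on $\Re s=1/2$ give $O(M^{j/2+O(A)})$. If $j$ is large in terms of $A$, we obtain $\sum_y|Z_y|^{2j}\ll mM^{2j}(\log2M)^{O(1)}$. H\"older's inequality gives the lemma with $\delta=1/2j$.
\end{proof}

\subsection{Cubic residue conditions}
Fix $n$, $A$ and $\eta>0$. Let $D$ be a multiple of $9$, and call a rational number a \emph{$D$-unit} if it is composed of primes dividing $D$. For $1\le i\le n$ suppose that the following data are given.
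\begin{itemize}
\item An interval $I_i\subset[M_i,2M_i]$, where $\sL^\eta\le\log M_i\le A\sL$ and $\log D\le(\log M_i)^{1/4}$.
\item A group $V_i$ of monomials $R=c\prod_{j\ne i}u_j^{e_j(R)}$ modulo cubes, with $c$ a $D$-unit. Every $R\ne1$ in $V_i$ must have some $e_j(R)\not\equiv0\bmod3$.
\item A multiplicative function $g_i$ with values in $[0,1]$, supported on squarefree integers prime to $D$. For $p\nmid D$, the value $g_i(p)$ must depend only on the Frobenius class of $p$ in $k(\sqrt[3]c,\sqrt[3]{c'})$ and on whether $p\le z$. Here $c,c'$ are any two $D$-units and $z$ is any real number.
\item A Dirichlet character $\psi_i$ modulo $D$ of order dividing $3$.
\end{itemize}

\begin{proposition}\label{prop:linked}
Let $\sum^*$ run over the pairwise coprime $u_i\in I_i$ such that, for each $i$, all $R\in V_i$ are cubes at $u_i$. Let $\mathbf1_\psi$ be $1$ if all $\psi_i$ are principal, and $0$ otherwise. Then
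\[
\sideset{}{^*}\sum\prod_i|V_i|^{\nu(u_i)}g_i(u_i)\psi_i(u_i)
=\mathbf1_\psi\sum_{u_i\in I_i}\mu^2(u_1\cdots u_n)\prod_ig_i(u_i)+O_{n,A,\eta}\Bigl(\frac{M_1\cdots M_n}{\sL^A}\Bigr).
\]
\end{proposition}

\begin{proof}
Let $R$ run over representatives of the non-trivial elements of $V_i$ modulo inversion. For rational $R$ the cubic residue symbol satisfies $(R/\bar\fa)=\overline{(R/\fa)}$. By orthogonality, $|V_i|^{\nu(u_i)}$ times the indicator function of the condition at $u_i$ equals
\[
\sum_{u_i=t_i\prod_R\Nm\fa_{i,R}}\ \prod_R\Bigl(\frac R{\fa_{i,R}}\Bigr),
\]
where $t_i$ is a positive integer and the $\fa_{i,R}$ are ideals of $\ZZ[\omega]$. Insert these expansions, and put $Z=\sL^{A'}$ with $A'$ large.

Consider first the terms in which some $\fa=\fa_{i,R}$ has norm greater than $Z$. Divide the ranges of all variables dyadically, and choose $j$ with $e=e_j(R)\not\equiv0\bmod3$. One of the factors $\fb$ of $u_j$ has norm greater than $Z$, where we allow $\fb=t_j$ with $\Nm t_j=t_j$. Fix the remaining variables. Up to factors of modulus at most $1$ which depend on only one of $\fa$ and $\fb$, the summand is
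\[
\Bigl(\frac{\Nm\fb}\fa\Bigr)^e\Bigl(\frac{\Nm\fa}\fb\Bigr)^{e'},
\]
restricted to coprime norms. The second factor is absent if $\fb=t_j$.

In each variable this is a ray class character, whose modulus divides $9$ times the norm of the other variable. Conjugating an ideal variable inverts one of the two factors and fixes the other. So in each variable the character determines the first factor, and hence the norm of the other variable. Apply Lemma~\ref{lem:sieve} with the longer variable inside, and with $m$ bounded by a divisor function. We save a factor $Z^{\delta/2}\sL^{-O(1)}$, which suffices if $A'$ is large.

There remain $\sL^{O(1)}$ choices of ideals of norm at most $Z$. If they are all trivial and $\mathbf1_\psi=1$, we get the main term. In every other case some $t_j$ is summed against $g_j\psi$, where $\psi$ is a Dirichlet character of modulus at most $DZ^{O(1)}$. It has order exactly $3$, being a product of characters with coprime moduli which are not all principal. The variable $t_j$ runs over the integers in a subinterval of $[T,2T]$ which are prime to a given integer of size $B^{O(1)}$, and $\log T\asymp\log M_j$.

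A class function on $\Gal(k(\sqrt[3]c,\sqrt[3]{c'})/\QQ)$ is a combination of $1$, $\chi_{-3}$ and characters induced from cubic characters of $k$ which conjugation inverts. After twisting by $\psi$, none of the Dirichlet and Hecke characters that occur is real. Their $L$-functions have no exceptional zero, so \cite[Thms.~5.13, 5.35]{IK04} give
\[
\sum_{p\le x}g_j(p)\psi(p)\ll x\exp(-c_0(\log T)^{1/4})\qquad\text{for }x\ge y:=\exp\sqrt{\log T},
\]
with some $c_0>0$. There are $O(Ty^{-1/2})$ integers $t_j$ with no prime factor above $y$. For the others write $t_j=pt'$ with $p$ the largest prime factor, and sum over $p$ first. The coprimality condition removes $O(\sL)$ primes for each $t'$. We save an arbitrary power of $\sL$.
\end{proof}

We record how to estimate the main term. By \cite[Thm.~III.3.5]{Ten15},
\begin{equation}\label{eq:HR}
\sum_{u\le M}g_i(u)\ll\frac M{\log M}\exp\Bigl(\sum_{p\le M}\frac{g_i(p)}p\Bigr).
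\end{equation}
Suppose that $g_i$ does not involve $z$, and let $\kappa_i>0$ be its mean over Frobenius classes. Using the prime number theorem as above for $p>\exp((\log D)^2)$, we see that \eqref{eq:HR} is
\begin{equation}\label{eq:upper}
\ll M(\log M)^{\kappa_i-1}(\log D)^{O(1)}.
\end{equation}
If $D$ and the $g_i$ are fixed, then as $\min M_i\to\infty$ we have
\begin{equation}\label{eq:SD}
\sum_{u_i\le M_i}\mu^2(u_1\cdots u_n)\prod_ig_i(u_i)\sim c\prod_iM_i(\log M_i)^{\kappa_i-1},\qquad c>0.
\end{equation}
For $n=1$ this follows from the Selberg--Delange method \cite[Ch.~II.5]{Ten15}. In general the summand is the convolution of $\prod g_i(u_i)$ with a function whose Dirichlet series converges absolutely for $\Re s_i>1/2$ and is positive at $(1,\dots,1)$.

\subsection{Oscillation of R\'edei symbols}
The next result takes the place of the trilinear large sieve of \cite{KS24}. Let $M_1\ge M_2\ge2$, and let $b$ be a rational non-cube of height at most $M_1$. Let $\sX\subset[1,M_1]$ and $\sY\subset[1,M_2]$ be sets of squarefree integers prime to $3$ and to the support of $b$. Assume that $b$ is a cube at $3$ and at every element of $\sX\cup\sY$, and that quotients of elements of $\sY$ are cubes on the support of $b$. Given $c_1,c_2\in\QQ^*$, call $(x,y)\in\sX\times\sY$ \emph{compatible} if $\gcd(x,y)=1$, $c_1x$ is a cube at $y$ and $c_2y$ is a cube at $x$.

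\begin{proposition}\label{prop:osc}
Let $J$ be an $\FF_3$-valued function on compatible pairs such that, with a fixed sign,
\[
J(x',y')-J(x',y)-J(x,y')+J(x,y)=\pm[x'/x,b,y'/y]
\]
whenever the four pairs are compatible. Then, with an absolute constant $\delta>0$,
\[
\sum_{(x,y)\text{ compatible}}e(J(x,y))\ll M_1M_2^{1-\delta}(\log2M_1)^{O(1)}.
\]
\end{proposition}

\begin{proof}
By the Cauchy--Schwarz inequality, the squared modulus of the sum is at most $M_1\sum_{y,y'}|Z(y,y')|$. Here $Z(y,y')$ is the sum of $e(J(x,y')-J(x,y))$ over the $x$ compatible with both $y$ and $y'$.

Fix $y$, and suppose that some $x_0$ occurs in $Z(y,y')$. An $x$ compatible with $y$ is compatible with $y'$ exactly when $\gcd(x,y')=1$, $y'/y$ is a cube at $x$ and $x/x_0$ is a cube at $y'$. The first and last conditions are detected by averaging $\chi(x)\bar\chi(x_0)$ over the characters $\chi$ modulo $y'$ of order dividing $3$. By the hypothesis and Lemma~\ref{lem:Hecke}, one of these characters satisfies
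\[
|Z(y,y')|\le\Bigl|\sum_{\Nm\fa\le M_1}c_\fa\,\chi(\Nm\fa)\psi_{b,y'/y}(\fa)^{\pm1}\Bigr|.
\]
Here $\fa$ runs over ideals of $\QQ(\sqrt[3]b)$, and $c_\fa$ is $3^{-\nu(\Nm\fa)}$ if $(\Nm\fa,y)$ is compatible and $0$ otherwise. These coefficients do not depend on $y'$.

The characters have order dividing $3$, so their moduli have norm $M_1^{O(1)}$. By Lemma~\ref{lem:Hecke}, each character determines the large split primes at which both $b$ and $y'/y$ are cubes. It thus determines the field $k(\sqrt[3]b,\sqrt[3]{y'/y})$, which leaves at most nine possibilities for $y'$. Now apply Lemma~\ref{lem:sieve} to the sum over $y'$.
\end{proof}

\section{Asymptotic formulae}\label{sec:count}

We prove Theorems~\ref{thm:a0} and \ref{thm:box} together. Changing the sign of a coefficient does not change $\sU$ up to isomorphism, so we take all $a_i>0$. Call $\sU$ \emph{relevant} if $\sU(\AA_\ZZ)\ne\emptyset$ and $\inv_p\sA$ takes at most two values on each $\sU(\ZZ_p)$. Hasse failures are relevant by Theorem~\ref{thm:trans}. Locally soluble surfaces satisfying ISA off $\infty$ are relevant as well.

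\subsection{Factorising the coefficients}
Let $\be_0,\dots,\be_3$ be the standard basis of $\ZZ^4$. In each of four cases we choose a weight $w\in\RR^4$ and a set $\sE\subset\ZZ^4$, as follows. In cases B and C the index $i$ runs over $i\ne h$.
\[
\begin{array}{c|c|c|c}
\text{Case}&\text{Condition}&w&\sE\\\hline
\mathrm A&2\theta_{\max}<|\theta|&(1/2,1/2,1/2,1/2)&\be_i+\be_j\ (0\le i<j\le3)\\
\mathrm B&2\theta_h=|\theta|&w_h=2/5,\ w_i=3/5&\be_h+\be_i\\
\mathrm C&2\theta_h>|\theta|&w_h=1/3,\ w_i=2/3&\be_h+\be_i,\ 3\be_h\\
\mathrm D&a_0\text{ fixed}&(0,1/2,1/2,1/2)&\be_i+\be_j\ (1\le i<j\le3)
\end{array}
\]
In case D we put $\theta=(0,1,1,1)$ and $n_0=a_0$. In the other cases we put $n_0=1$. Fix a prime $q\equiv-1\bmod9n_0$, and enlarge $p_0$ so that $p_0>q$. Put $H=B^{w\cdot\theta}$, and let $\beta=2/3$ in case A and $\beta=4/3$ otherwise. The main term we want is a multiple of $H\sL^{-\beta}$.

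Let $\sU$ be relevant and let $p\ge p_0$. By Lemma~\ref{lem:one} the vector $\bv=(v_p(a_i))_i$ is not of the form $\be_i$ or $2\be_i$. By inspection, either $\bv=0$, or $\bv\in\sE$ and $w\cdot\bv=1$, or $w\cdot\bv\ge6/5$. For $\bv\in\sE$ let $u_\bv$ be the product of the primes $p\ge p_0$ with vector $\bv$. Then
\begin{equation}\label{eq:factor}
a_i=d_i\prod_{\bv\in\sE}u_\bv^{v_i}.
\end{equation}
Here $d$ ranges over the tuples with $\gcd(d_1,d_2,d_3)=1$ whose vector at each $p\ge p_0$ is zero or has weight at least $6/5$. In case D we also require $d_0=a_0$. Writing $d^w=\prod d_i^{w_i}$, we have
\begin{equation}\label{eq:dsum}
\sum_d(d^w)^{-9/10}<\infty.
\end{equation}
Given $d$, let $S$ consist of the primes which are less than $p_0$ or divide some $d_i$, and put $D=9\prod_{p\in S}p$. The $u_\bv$ are squarefree, pairwise coprime and prime to $D$. Their images in $(\ZZ/D\ZZ)^*$ modulo cubes will be called the \emph{class} of the tuple. The class determines the $S$-equivalence class of $a$.

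Write $u_{ij}$ for the variable attached to $\be_i+\be_j$, or for $1$ if this vector is not in $\sE$. For $\{i,j,l\}=\{1,2,3\}$, say that $u_{0i}$ and $u_{jl}$ have \emph{type $i$}. Every type occurs in $\sE$, and
\begin{equation}\label{eq:ri}
r_i(a)\equiv r_i(d)\,u_{jl}/u_{0i}\bmod\QQ^{*3}.
\end{equation}
Call a tuple \eqref{eq:factor} \emph{admissible} if, for each $i$, both $r_j$ and $r_l$ are cubes at the variables of type $i$.

Relevant tuples are admissible. Indeed, the condition is automatic at inert primes, and at split primes it follows from Lemma~\ref{lem:orbit}. Conversely, let $a$ be admissible and let $p$ divide a variable of type $i$. Since $r_jr_l=(a_0/a_i)^2$, we have $a_0/a_i\in\ZZ_p^{*3}$, so $\sU(\ZZ_p)\ne\emptyset$. By Proposition~\ref{prop:local}(1) and Lemma~\ref{lem:one}, the tuple is $S$-constant and \eqref{eq:criterion} applies to it.

We have $\prod u_\bv=a^w/d^w$. So for given $d$ and $H'\le H$ there are $O(H'\sL^5/d^w)$ tuples with $a^w\le H'$. By \eqref{eq:dsum} we lose only $O(H\sL^{-5})$ tuples by assuming that
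\begin{equation}\label{eq:typical}
d^w\le\sL^{100}\qquad\text{and}\qquad a^w\ge H\sL^{-10}.
\end{equation}
We make this assumption from now on. It implies that $\log D\ll\log\sL$ and
\begin{equation}\label{eq:z}
\bz:=\sum_{\bv\in\sE}(\log u_\bv)\,\bv=\theta\sL+O(\log\sL).
\end{equation}

\subsection{The main region}
Let $\eta>0$ be a small constant. Put $\kappa_\bv=1$ for $\bv=3\be_h$ and $\kappa_\bv=5/9$ otherwise. Let $m$ be the measure $\prod(\log u_\bv)^{\kappa_\bv-1}du_\bv$ on $(1,\infty)^\sE$.

\begin{lemma}\label{lem:box}
Fix $0<\varepsilon\le1$, and let $\Pi=\prod[M_\bv,(1+\varepsilon)M_\bv)$ with $\sL^\eta\le\log M_\bv\ll\sL$. The number of admissible tuples in $\Pi$ is $\ll_\varepsilon m(\Pi)(\log D)^{O(1)}$, uniformly in $d$. If $d$ is fixed, the number in each class is asymptotic to $c_d\,m(\Pi)$ with $c_d>0$, uniformly in $\Pi$. In each class where $I$ is defined, each value of $I$ is taken by asymptotically one third of these tuples.
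\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:linked}, detecting the class by characters. For a variable of type $i$ take $V=\langle r_j,r_l\rangle$, and let $g(p)$ be $1/9$ at split primes and $1$ at inert primes. The mean of $g$ is $5/9$. For $3\be_h$ take $V=1$ and $g(p)=1$. The first two claims now follow from \eqref{eq:upper} and \eqref{eq:SD}.

For the last claim we bound $\sum e(I(a))$. Choose one variable of each type and fix the others. Name the three variables $x,y,z$, with upper bounds $M_1\ge M_2\ge M_3$. By \eqref{eq:ri}, after ordering and possibly inverting the cross ratios we get a basis with
\[
s_1(a)\equiv c_1x,\qquad s_2(a)\equiv c_3z,\qquad s_3(a)\equiv c_2y\pmod{\QQ^{*3}}.
\]
The Cauchy--Schwarz inequality gives
\[
\Bigl|\sum_{x,y,z}e(I(x,y,z))\Bigr|^2\le M_1M_2\sum_{z,z'}\Bigl|\sum_{x,y}e(I(x,y,z')-I(x,y,z))\Bigr|,
\]
where both tuples in the inner sum are admissible and lie in the given box and class.

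Let $z\ne z'$ and $b=z'/z$. The only conditions which involve both $x$ and $y$ are those of compatibility. The other conditions define sets $\sX,\sY$ as required in Proposition~\ref{prop:osc}. Four compatible pairs give eight admissible tuples. At a prime dividing a variable of one type, admissibility makes the two of $x'/x$, $z'/z$, $y'/y$ which belong to the other types cubes. At primes of $S$ all three are cubes. So Proposition~\ref{prop:third} verifies the hypothesis of Proposition~\ref{prop:osc}. The right-hand side is therefore
\[
\ll(M_1M_2M_3)^2\bigl(M_3^{-1}+M_2^{-\delta}\sL^{O(1)}\bigr),
\]
which saves an arbitrary power of $\sL$.
\end{proof}

Let $\mathcal R_d\subset(1,\infty)^\sE$ be the region cut out by the bounds on the $a_i$ and by \eqref{eq:typical}.

\begin{lemma}\label{lem:volume}
We have $m(\mathcal R_d)\ll H\sL^{-\beta}/d^w$ uniformly in $d$. For fixed $d$ we have $m(\mathcal R_d)\sim c'_dH\sL^{-\beta}$ with $c'_d>0$. The asymptotic formula remains valid after removing the part where some $\log u_\bv<\sL^\eta$.
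\end{lemma}

\begin{proof}
In cases B--D the set $\sE$ is linearly independent, and $\theta=\sum\lambda_\bv\bv$ with all $\lambda_\bv>0$. By \eqref{eq:z} we have $\log u_\bv\sim\lambda_\bv\sL$, so the density of $m$ is asymptotic to a multiple of $\sL^{-4/3}$. The substitution $u_\bv=B^{\lambda_\bv}u'_\bv$ has Jacobian $H$, and it turns the bounds on the $a_i$ into conditions independent of $B$. For $T\ge1$, the part of the region where $a^w\ge\exp(-T)H$ has logarithmic volume $O(T^4)$. So the volume is $O(H/d^w)$, and the claims follow.

In case A put $x_{ij}=\log u_{ij}$ and $y_i=\min(x_{0i},x_{jl})$. Then
\begin{align*}
x_{0i}-x_{jl}&=\ell_i(\bz):=\tfrac12(z_0+z_i-z_j-z_l),\\
y_1+y_2+y_3&=\lambda(\bz):=\min_{0\le i\le3}\min(z_i,\,w\cdot\bz-z_i).
\end{align*}
The change of variables from $(x_{ij})$ to $(\bz,y_1,y_2)$ has constant Jacobian. Thus $m(\mathcal R_d)$ is a constant times $\int\exp(w\cdot\bz)\Phi(\bz)\,d\bz$, where
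\[
\Phi(\bz)=\int_{\substack{y_1+y_2+y_3=\lambda(\bz)\\y_i>0}}\ \prod_{i=1}^3\bigl(y_i(y_i+|\ell_i(\bz)|)\bigr)^{-4/9}\,dy_1\,dy_2,
\]
and $\bz$ is subject to $z_i\le\theta_i\sL-\log d_i$ and \eqref{eq:typical}. The function $\Phi$ is homogeneous of degree $-2/3$. Its integrand is at most $\prod y_i^{-8/9}$, which is integrable. So $\Phi$ is continuous and positive where $\lambda>0$, and the part of the integral with some $y_i=o(\lambda(\bz))$ is negligible. The condition defining case A says that $\lambda(\theta)>0$. Hence \eqref{eq:z} gives $\Phi(\bz)\sim\Phi(\theta)\sL^{-2/3}$, and the lemma follows.
\end{proof}

Approximate $\mathcal R_d$ from inside and outside by boxes as in Lemma~\ref{lem:box}. This changes the bounds on the $a_i$ by factors $1+O(\varepsilon)$, and we let $\varepsilon\to0$. By \eqref{eq:criterion}, in each class with $\Sigma\ne\emptyset$ the proportion of Hasse failures tends to $1-|\Sigma|/3$. The uniform bounds and \eqref{eq:dsum} allow us to sum over $d$ by dominated convergence. Thus, among the tuples with all $\log u_\bv\ge\sL^\eta$, there are $O(H\sL^{-\beta})$ admissible tuples and
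\begin{equation}\label{eq:main}
(c+o(1))H\sL^{-\beta}
\end{equation}
Hasse failures, for some $c\ge0$.

To see that $c>0$, take $d=(n_0,n_0,q^3,q)$ and the trivial class. We may compute $\Sigma$ on the surface $a=d$, which has the integral point $(1,0,0)$. At the primes dividing $3n_0$ the cross ratio $r_2=q^2$ is a cube, and at the other primes $p\ne q$ the reduction is good. At all of these $\sA$ is constant.

At $q$ apply Proposition~\ref{prop:local}(2), with $qx_2$ as a coordinate in place of $x_2$. Since $q$ is inert, every point of $\sU(\ZZ_q)$ has $u_1\equiv1\bmod q$. So all these points have the same image in $E(\FF_q)$, and $|\Sigma|=1$. Two thirds of this class are therefore Hasse failures. As $\inv_q\sA$ takes three values on $X(\QQ_q)$, they all have $X(\AA_\QQ)^{\Br}\ne\emptyset$.

In cases B--D all $\log u_\bv$ are $\gg\sL$. This proves Theorem~\ref{thm:a0} and the second formula of Theorem~\ref{thm:box}.

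\subsection{Small variables}
It remains to treat the admissible tuples in case A with some $\log u_\bv<\sL^\eta$. For each of them there is an integer $0\le t\le5$ such that no $\log u_\bv$ lies in $[\sL^{5^t\eta},\sL^{5^{t+1}\eta})$. Call a variable \emph{small} or \emph{large} according as its logarithm lies below or above this interval. Call a type \emph{active} if it has a large variable.

Fix $d$, $t$ and the small variables, and multiply $D$ by the small variables. For an upper bound we drop the conditions at their prime factors, and apply Proposition~\ref{prop:linked} to the large variables. For a large variable of type $i$, let $V$ be generated by the $r_j$ with $j\ne i$ active. The $r_j$ with $j$ inactive are now fixed, and we let $V'\subset\QQ^*/\QQ^{*3}$ be the group they generate. Put $g(p)=1$ at inert primes. At split primes put $g(p)=1/|V|$ if $V'$ consists of cubes at $p$, and $g(p)=0$ otherwise. The mean of $g$ is
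\[
\kappa=\frac12+\frac1{2|V||V'|}.
\]

Suppose that $\kappa\le\kappa_0$ for all large variables, where $\kappa_0\in\{5/9,2/3\}$. We use \eqref{eq:upper} and sum trivially over the small variables. A dyadic box then contains
\[
\ll\sL^{O(\eta)}\prod_\bv M_\bv(\log2M_\bv)^{\kappa_0-1}
\]
such tuples. Sum over the boxes using the coordinates $(\bz,y_1,y_2)$ of Lemma~\ref{lem:volume}. By \eqref{eq:z} there are $(\log\sL)^{O(1)}$ possibilities for $\bz$, and some $y_i$ is at most $\sL^\eta$. The other two have a fixed sum of order $\sL$, and each carries a weight $\ll(1+y_i)^{2\kappa_0-2}$. After summing over $d$, the total is
\begin{equation}\label{eq:small}
\ll H\sL^{4\kappa_0-3+O(\eta)}.
\end{equation}

If $\sU$ is a Hasse failure, then no $r_i$ is a cube, by Theorem~\ref{thm:trans} and Proposition~\ref{prop:LMU}. Call a tuple with no cube among the $r_i$ \emph{degenerate} if $r_j\equiv r_l^{\pm1}\bmod\QQ^{*3}$ for some $j\ne l$. If such a tuple is not degenerate, then $|V||V'|=9$ and $\kappa=5/9$. By \eqref{eq:small} these tuples contribute $O(H\sL^{-7/9+O(\eta)})$, which is negligible for small $\eta$.

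Now consider degenerate tuples. By \eqref{eq:ri}, the four variables of types $j$ and $l$ equal $1$. Moreover one of
\[
a_0/a_i=d_0/d_i\qquad\text{and}\qquad a_j/a_l=d_j/d_l
\]
is a cube. For large $B$, \eqref{eq:z} forces $\theta_0=\theta_i$ and $\theta_j=\theta_l$, with $\log u_{0i}\sim\theta_0\sL$ and $\log u_{jl}\sim\theta_j\sL$. Proposition~\ref{prop:linked} applies to these two variables with $V=1$ and $\kappa=2/3$. For fixed $d$, the number of admissible tuples in each class is asymptotic to a constant times $H\sL^{-2/3}$. Uniformly in $d$, their total number is $\ll H\sL^{-2/3}(\log D)^{O(1)}/d^w$.

For given $d$, the generator $\sB$ of Proposition~\ref{prop:local}(3) has the same formula for all these tuples, and its invariants vanish outside $S$. For $p\in S$, two surfaces in the same class are isomorphic by a map which scales $(x_0,x_i)$ by one unit and $(x_j,x_l)$ by another. This map preserves $\sU(\ZZ_p)$ and $\sB$. So in each class either all admissible tuples are Hasse failures or none are. By dominated convergence the degenerate failures number $(c'+o(1))H\sL^{-2/3}$ for some $c'\ge0$. Adding this to \eqref{eq:main} proves the first formula of Theorem~\ref{thm:box}.

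To bound $N'(B)$, take $\theta=(1,1,1,1)$. We have shown that $O(B^2\sL^{-2/3})$ admissible tuples have no cube among the $r_i$. If exactly one $r_i$ is a cube, then the variables of type $i$ equal $1$ and $\kappa\le2/3$. By \eqref{eq:small} there are $O(B^2\sL^{-1/3+O(\eta)})$ such tuples. If two of the $r_i$ are cubes, only the two variables of the remaining type can differ from $1$. This leaves at most $B^2/d^w$ tuples for each $d$ and each choice of that type. Hence $N'(B)\ll B^2$. \qed

\section{Exceptional forms}\label{sec:forms}

\subsection{Proof of Theorem~\ref{thm:form}}
Let $S$ be the set of primes which are less than $17$ or divide $a_1a_2a_3$. By Lemma~\ref{lem:one}, a relevant surface has $a_0=\pm sb^3$, where $s$ is one of the finitely many cube-free positive integers composed of primes in $S$. This gives the bound for $N'_{a_1,a_2,a_3}(B)$.

Fix $s$, and let $U_s$ be the surface with $a_0=s$. Then $U\cong U_s$ for every $b$, and $\sU(\ZZ_p)$ corresponds to $\{u\in U_s(\QQ_p):bu\in\ZZ_p^3\}$. For $p\notin S$ this set is non-empty and $\inv_p\sA$ is constant. For $p\in S$ it increases with $v_p(b)$, so its finite image under $\inv_p\sA$ is eventually independent of $v_p(b)$. By Theorem~\ref{thm:trans}, the set of $b\ge1$ which give a Hasse failure is periodic. The theorem follows. \qed

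\subsection{Proof of Theorem~\ref{thm:exceptional}}
Conjugation negates the class $(a_2/a_1,a_3/a_1)_\omega\in\Br k$, so its invariants vanish except above split primes. Thus a form is split exactly when there is no split prime $p$ at which $a_2/a_1$ and $a_3/a_1$ generate $\QQ_p^*/\QQ_p^{*3}$. By Lemma~\ref{lem:orbit} and Theorem~\ref{thm:trans}, exceptional forms are split.

\subsubsection*{Counting split forms}
We may take $a_1,a_2,a_3>0$. Write $a_i=d_im_i$, where $m_i$ is the product of the primes $p\ge p_0$ with $p\mid a_i$ and $p^2\nmid a_1a_2a_3$. Then $\sum_d(d_1d_2d_3)^{-2/3}$ converges. We lose $O(B^3\sL^{-2})$ forms by assuming that $d_1d_2d_3\le\sL^6$ and that all $m_i\ge B^{1/2}$.

Define $S$, $D$ and classes as in section~\ref{sec:count}. The form is split if and only if $a_j/a_l$ is a cube at $m_i$ for each $i$, and the class lies in a set depending on $d$. For $d=(1,1,1)$ this set contains the trivial class. Apply Proposition~\ref{prop:linked} with $V_i=\langle a_j/a_l\rangle$, taking $g_i(p)$ to be $1/3$ at split primes and $1$ at inert primes. Then $\kappa_i=2/3$. By \eqref{eq:upper}, \eqref{eq:SD} and dominated convergence, the number of split forms is asymptotic to $cB^3/\sL$ with $c>0$.

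By dominated convergence again, it remains to fix $d$ and to show that only $o(B^3/\sL)$ split forms are not exceptional.

\subsubsection*{Typical factorisations}
Put $m=m_1m_2m_3$, $z_1=\exp(\sL^{0.9})$ and $z_2=\exp(\sL^{0.95})$. All but $o(B^3/\sL)$ split forms have the following properties.
\begin{enumerate}
\item[(i)] $\nu(m)\le0.6\log\sL$.
\item[(ii)] At least $1.3\log\sL$ inert primes $p\le z_1$ divide $m$.
\item[(iii)] Each of $m_2$ and $m_3$ has an inert prime factor greater than $z_2$.
\end{enumerate}
To see this, modify the $g_i$ and use Proposition~\ref{prop:linked} with \eqref{eq:HR}. Multiplying $g_i(p)$ by $1.2$ at split primes shows that the proportion violating (i) is $\ll\sL^{0.1-0.6\log1.2}$. Multiplying it by $26/27$ at inert $p\le z_1$ shows that the proportion violating (ii) is $\ll\sL^{-0.05+1.3\log(27/26)}$. Setting $g_2(p)$ or $g_3(p)$ equal to $0$ at inert $p>z_2$ shows that the proportion violating (iii) is $\ll\sL^{-0.025}$. All three exponents are negative.

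For forms satisfying (i)--(iii), write $m_2=m_2'x$ and $m_3=m_3'y$, where $x$ and $y$ are the products of the inert prime factors greater than $z_2$. Let $S'$ consist of $S$ and the split primes dividing $m$. Divide these forms into \emph{blocks} according to $m_1,m_2',m_3'$ and the images of $x$ and $y$ in
\[
\prod_{p\in S'}\ZZ_p^*/\ZZ_p^{*3}\cong\FF_3^n,\qquad n\le0.6\log\sL+O(1).
\]
These data determine whether the form is split. So a block consists of all coprime pairs in a product $\sX\times\sY$, where $\sX\subset(z_2,M_1]$ and $\sY\subset(z_2,M_2]$ with $M_1=B/(d_2m_2')$ and $M_2=B/(d_3m_3')$. There are $\sL^{O(1)}$ blocks for each $(m_1,m_2',m_3')$, and hence
\begin{equation}\label{eq:blocks}
\sum_{\text{blocks}}M_1M_2\ll B^3\sL^{O(1)}.
\end{equation}

\subsubsection*{Candidates for $a_0$}
Fix a positive integer $K$ and a block. Choose $\lceil1.3\log\sL\rceil$ of the primes $q$ in (ii). Put $q^*=q^{-1}$ if $q\mid m_1$, and $q^*=q$ otherwise. By the Chevalley--Warning theorem, any $2n+1$ elements of $\FF_3^n$ have a non-empty subfamily with sum zero. We apply this repeatedly, each time discarding one member of the subfamily found. Since $1.3>2\cdot0.6$, for large $B$ we obtain $K$ distinct products $\tau$ of the $q^*$ which are cubes at $S'$. For each of them, and each form in the block, put
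\[
a^\tau=(a_1^2a_2a_3\tau,\,a_1,\,a_2,\,a_3).
\]

We claim that on $X_{a^\tau}$ the class $\sA$ takes exactly one value at every prime. Put $\lambda=a_2/a_1$ and $\mu=a_3/a_1$. If $\tau$ is a cube at $p$, then so is $r_1=a_1^3\tau$, and over $\QQ_p$ the surface is isomorphic to
\[
x_1^3+\lambda x_2^3=\mu(x_3^3+\lambda x_0^3).
\]
This surface has a rational point. Indeed, $\mu$ is a norm from $\QQ(\sqrt[3]\lambda)$ because the form is split. By linear algebra, every non-zero element of this cubic field is a quotient of two elements of $\QQ+\QQ\sqrt[3]\lambda$.

If $p$ is in the support of $\tau$, then $p$ is inert, and the valuations of $a^\tau$ are $(1,1,0,0)$, $(2,0,1,0)$ or $(2,0,0,1)$. So two coefficients and one cross ratio are cubes at $p$. Every remaining prime is split and lies outside $S'$, so it divides no coefficient. The claim now follows from Proposition~\ref{prop:local}(1) and Lemma~\ref{lem:one}.

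Multiplying $a_0$ by a suitable cube leaves $X$ unchanged and makes $\sU(\AA_\ZZ)$ non-empty. Hence the form is exceptional as soon as $I(a^\tau)\ne0$ for some $\tau$.

\subsubsection*{A second moment}
The tuples $a^\tau$ attached to a block are all $S$-equivalent. Let $\tau\ne\tau'$ and put $J(x,y)=I(a^{\tau'})-I(a^\tau)$. Apply Proposition~\ref{prop:third} with the basis $a_2/a_1$, $r_1$, $a_3/a_1$ and with
\[
(b_1,b_2,b_3)=(x'/x,\ \tau'/\tau,\ y'/y).
\]
Its hypothesis holds because all three numbers are cubes at $S'$, and an inert prime lies in the support of at most one of them.

The number $b=\tau'/\tau$ is not a cube, and its height is at most $z_1^{2\log\sL}\le z_2$. All primes occurring in $b$, $x$ and $y$ are inert. So Proposition~\ref{prop:osc} applies with $c_1=c_2=1$, after exchanging $x$ and $y$ if necessary. It gives
\[
\sum_{\text{forms in the block}}e(I(a^{\tau'})-I(a^\tau))\ll M_1M_2\,z_2^{-\delta}\sL^{O(1)}.
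\]

Let $R$ be the number of forms in all blocks which are not exceptional. For each of them $\sum_\tau e(I(a^\tau))=K$. Using \eqref{eq:blocks} we obtain
\[
K^2R\le\sum_{\text{blocks}}\ \sum_{\text{forms}}\Bigl|\sum_\tau e(I(a^\tau))\Bigr|^2\ll K\frac{B^3}{\sL}+K^2B^3z_2^{-\delta}\sL^{O(1)}.
\]
Thus $\limsup_{B\to\infty}R\sL/B^3\ll1/K$. Since $K$ is arbitrary, the theorem follows. \qed

\end{document}
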